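# A short proof that GL\* corresponds to VL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perron proved that the quantified propositional calculus GL\* corresponds to the logspace theory VL. The $\Sigma^B_1$ theorems of VL have polynomial-size GL\* proofs, and VL proves the $\Sigma^q_1$ soundness of GL\*. We give a simpler proof of both statements. The normal form theorem for VL proofs is replaced by compactness and one identity about stacks. The staged satisfiability algorithm is replaced by a rule that assigns each variable once.

## 1. The result and previous work

**Theorem (Perron [1, 2]).**

**(A)** If VL proves a $\Sigma^B_1$ formula $\Phi(\vec x,\vec X)$, then its propositional translations $\|\Phi\|$ have GL\* proofs constructible in time polynomial in the values $\vec x$ and the lengths $|\vec X|$.

**(B)** VL proves: if a prenex $\Sigma^q_1$ formula has a GL\* proof, then it is true under every assignment to its free variables.

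Part (B) is the reflection principle of [2], where truth is defined for prenex formulas. It is stated there for a conservative extension of VL. We prove it in VL itself.

The simplest earlier proof I know is Perron's, and later work such as [3] cites him for the result. For (A), he re-axiomatizes VL by a scheme with eight conjuncts. He then transforms anchored first-order proofs into a "cut variable normal form" and translates them inference by inference. The normal form is his most technical step. It requires composing uniform branching programs and verifying the composition in $V^0$. For (B), he analyses a staged algorithm with nested loops that overwrites its assignment. He then constructs witnesses for all sequents of a proof.

**What is new** is the proof, in three respects.

1. We neither re-axiomatize VL nor transform VL proofs. All composition takes place propositionally, through a single identity (Lemma 3).
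2. Satisfying assignments are given by a first-occurrence rule, whose completeness follows from a minimal counterexample (Lemma 5).
3. Soundness is proved by attaching one bit to each formula occurrence, with no witnessing function for sequents.

**Borrowed ideas.** From Perron I keep two ideas: describing paths by guarded "every edge has a predecessor" clauses, and giving eigenvariables their values from canonical witnesses of cut formulas. Describing branching programs by extension equations follows Buss, Das and Knop [3]; Boolean combinations of such programs are treated in [4]. The stack is the textbook method of composing logspace computations. Lemma 1 is a standard definable-closure argument, in the style of [5]. The walk in Lemma 5 is that of Cook and McKenzie [6], used for satisfiability by Johannsen [7] and by Perron.

## 2. Definitions and standard facts

**The theory.** We use the two-sorted arithmetic of [8]. The theory $V^0$ consists of the basic axioms and $\Sigma^B_0$ comprehension. It proves $\Sigma^B_0$ induction and minimization. VL adds Zambella's scheme [9], for $\theta\in\Sigma^B_0$:

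> **(rec)** If $\forall i\le a\,\exists j\le a\ \theta(i,j)$, then some string $Z$ codes a sequence $i_0,\dots,i_{b+1}\le a$ with $\theta(i_t,i_{t+1})$ for all $t\le b$.

Here $i_t$ is the least $i$ such that $Z(t,i)$ or $i=a$.

The translation $\|\Phi\|$ fixes the values of the free number variables and the lengths of the free string variables. The bits of a string below its leading 1 become propositional variables. Number quantifiers become conjunctions and disjunctions, and string quantifiers become propositional quantifiers.

**The proof system.** $G^*$ is the tree-like quantified propositional sequent calculus. Its initial sequents are atomic, and its quantifiers are instantiated by quantifier-free formulas. $G_0^*$ allows only quantifier-free cuts.

The *parameters* of a proof are the free variables of its last sequent. As in [2], proofs are in *free-variable normal form*: no parameter is an eigenvariable, and every other free variable is the eigenvariable of exactly one inference.

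The class $\Sigma CNF(2)$ contains the quantifier-free formulas. It also contains $\exists\vec z\,\varphi(\vec z,\vec p)$ whenever $\varphi$ is a CNF with the following property:

> If two different clauses share a $z$-literal, then for some $p_i$ one of them contains $p_i$ and the other contains $\neg p_i$.

Finally, the class is closed under substituting quantifier-free formulas without $\vec z$ for $\vec p$. We call the $z$-free disjuncts of a clause its *guards*.

**GL\*** is $G^*$ with cuts restricted to $\Sigma CNF(2)$, where every free variable of a quantified cut formula must be a parameter.

**Standard facts.** We use three facts, all about systems below logspace.

* **(F1)** If $V^0\vdash\delta\to\Phi$, with $\delta\in\Sigma^B_0$ and $\Phi\in\Sigma^B_1$, then the sequents $\|\delta\|\longrightarrow\|\Phi\|$ have polynomial-time constructible $G_0^*$ proofs. This is the translation theorem for $V^0$, written in sequent form ([10]; [8, Ch. VII]).
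* **(F2)** A Frege derivation of $A$ from hypotheses $\Gamma$, with reuse of lines, converts in polynomial time into a tree-like quantifier-free sequent proof of $\Gamma\longrightarrow A$ [11, Ch. 4].
* **(F3)** The subtheory $VNC^1$ of VL proves the pigeonhole principle. It can parse formulas and evaluate quantifier-free ones, with the usual properties of evaluation [8, Chs. IX–X].

## 3. Proof of (A)

Fix a $\Sigma^B_1$ theorem $\Phi(\vec x,\vec X)$ of VL. Put $n=2+\sum x_i+\sum|X_j|$ and $F=\|\Phi\|$. The variables for the bits of $\vec X$ are the *inputs*. *Short* means constructible in time polynomial in $n$.

Let $\Gamma(\vec y)$ and $\Gamma'$ be lists of quantifier-free formulas, where the $\vec y$ are not inputs. Say that $\Gamma'$ *implements* $\Gamma$ if, for some quantifier-free $\vec B$, the formulas $\Gamma(\vec B)$ have short Frege derivations from $\Gamma'$.

> **(S)** If $\Gamma'$ implements $\Gamma$, and $\Gamma\longrightarrow F$ has a short $G_0^*$ proof, then so does $\Gamma'\longrightarrow F$.

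To see this, rename the eigenvariables, substitute $\vec B$ for $\vec y$, and cut the formulas $\Gamma(\vec B)$ using (F2).

We first derive $F$ from hypotheses describing iteration tables. Three applications of (S) then turn these into hypotheses that GL\* can cut away.

### 3.1 Finitely many tables suffice

Take a $\Sigma^B_0$ formula $\alpha(u,v)$ and a term $r=n^c$ with $c\ge1$. Let $f(u)$ be the least $v<r$ with $\alpha(u,v)$, or $r-1$ if there is none. Write $Y(t,u,v)$ for $Y(tr^2+ur+v)$. The *table axiom* for $(\alpha,r)$ is the $\Sigma^B_0$ formula saying that $|Y|=r^3+1$ and that, for all $u,v<r$ and $t<r-1$,

$$Y(0,u,v)\leftrightarrow u=v,\qquad Y(t+1,u,v)\leftrightarrow Y(t,f(u),v).\tag{1}$$

Enumerate table axioms $\delta_1(Y_1),\delta_2(Y_2),\dots$ so that the $i$th formula $\alpha$ has its free variables among $u,v,\vec X,Y_1,\dots,Y_{i-1}$. By dovetailing, arrange that every pair $(\alpha,n^c)$ over $u,v,\vec X,Y_1,Y_2,\dots$ occurs.

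**Lemma 1.** For some $k$, $V^0\vdash\delta_1\wedge\dots\wedge\delta_k\to\Phi$.

*Proof.* Treat $\vec x,\vec X,Y_1,Y_2,\dots$ as constants. By compactness, it suffices to show that $\Phi$ holds in each model $M$ of $V^0$ and all the $\delta_i$.

Let $I$ be the set of numbers of $M$ bounded by a standard power of $n$. Let $M'$ be the substructure with number sort $I$ whose strings are those that have length in $I$ and are $\Sigma^B_0$-definable from $\vec X$, the $Y_i$, and numbers in $I$.

Formulas in $\Sigma^B_0$ are absolute between $M'$ and $M$. By substituting definitions, any such formula with parameters in $M'$ can be rewritten with only $\vec X$ and the $Y_i$ as string parameters. Hence $M'\models V^0$.

To check (rec) in $M'$, suppose that $\forall i\le a\,\exists j\le a\ \theta(i,j)$. Include $j\le a$ in $\theta$, rewrite $\theta$ as above, and code all its number parameters by one number $m\in I$. We obtain $\theta(i,j,m)$. Put

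$$\alpha(u,v):\equiv\exists q,i,j\le u+v\ \big(u=\langle q,i\rangle\wedge v=\langle q,j\rangle\wedge\theta(i,j,q)\big).$$

Choose $r=n^c>\max(b+1,\langle m,a\rangle)$, and let $Y$ be the table for $(\alpha,r)$. For each $i\le a$ we have $f(\langle m,i\rangle)=\langle m,j\rangle$ for some $j\le a$ with $\theta(i,j,m)$.

By (1) and $\Sigma^B_0$ induction on $t$, the relation $Y(t,\cdot,\cdot)$ is the graph of a function $f_t$ on $[0,r)$ that commutes with $f$. Thus $f_{t+1}=f_t\circ f=f\circ f_t$. A second induction gives $f_t(\langle m,0\rangle)=\langle m,i_t\rangle$, where $i_0,\dots,i_{b+1}$ is a sequence as required by (rec). Its code is $\Sigma^B_0$-definable from $Y$, so it lies in $M'$.

Therefore $M'\models\mathrm{VL}$, and so $M'\models\Phi$. Being $\Sigma^B_1$, $\Phi$ also holds in $M$. ∎

The number $k$ depends only on $\Phi$. By (F1), we have short $G_0^*$ proofs of

$$\|\delta_1\|,\dots,\|\delta_k\|\longrightarrow F,\tag{2}$$

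where each $Y_i$ is given the length that $\delta_i$ prescribes.

### 3.2 From tables to circuits

Write $[A\,?\,B:C]$ for $(A\wedge B)\vee(\neg A\wedge C)$.

A *circuit* is an ordered list of nodes: first $0$ and $1$, then the inputs, then gates. A gate $g$ has a *test* $g^?$ and *branches* $g^1,g^0$, all earlier nodes. The *equations* of the circuit are

$$y_g\leftrightarrow[y_{g^?}\,?\,y_{g^1}:y_{g^0}],$$

where $y_0$ is $\bot$, $y_1$ is $\top$, and $y_p$ is $p$ for an input $p$. Constants and inputs have *rank* 0, and

$$\operatorname{rk}g=\max(1+\operatorname{rk}g^?,\ \operatorname{rk}g^1,\ \operatorname{rk}g^0).$$

So rank counts only the nesting of tests.

**Lemma 2.** The hypotheses of (2) are implemented by the equations of a short circuit whose rank is bounded independently of $n$.

*Proof.* We construct nodes for the bits of $Y_1,\dots,Y_k$ in turn. Let the next table belong to $(\alpha,r)$. Each $\|\alpha(u,v)\|$ is a formula of constant depth, with unbounded fan-in, in bits that already have nodes.

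Compute $\neg a$ by $[a\,?\,0:1]$. Compute $a_1\vee\dots\vee a_m$ by the chain

$$[a_1\,?\,1:[a_2\,?\,1:\cdots[a_m\,?\,1:0]\cdots]],$$

and compute conjunctions dually. Each operation adds at most one to the rank. This gives nodes $a_{u,v}$ of bounded rank for the formulas $\|\alpha(u,v)\|$.

Let $b_{0,u,v}$ be the constant $1$ if $u=v$, and $0$ otherwise. Let $b_{t+1,u,v}$ be the chain

$$[a_{u,0}\,?\,b_{t,0,v}:[a_{u,1}\,?\,b_{t,1,v}:\cdots[a_{u,r-2}\,?\,b_{t,r-2,v}:b_{t,r-1,v}]\cdots]].$$

These chains test only the nodes $a_{u,j}$. So their ranks are at most $1+\max\operatorname{rk}a_{u,j}$, for every $t$. Since $k$ is fixed, the whole circuit has bounded rank.

Substitute $y_{b_{t,u,v}}$ for the bit $Y(t,u,v)$. From the equations, derive $y_{a_{u,v}}\leftrightarrow\|\alpha(u,v)\|$ one subformula at a time. Each instance of (1) then follows by distinguishing the $r$ possible values of $f(u)$ and reading down the chain. ∎

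### 3.3 From circuits to branching programs

A *branching program* has nodes $0,1,\dots,N$, of which $0$ and $1$ are *sinks*. Each $v\ge2$ has successors $v^0,v^1<v$ and a test $p_v$, which is an input or $\top$. Its *equations* are

$$w_v\leftrightarrow[p_v\,?\,w_{v^1}:w_{v^0}],$$

where $w_0$ is $\bot$ and $w_1$ is $\top$.

**Lemma 3.** For fixed $d$, the equations of a short circuit of rank at most $d$ are implemented by those of a short branching program.

*Proof.* A *stack* is a nonempty word of circuit nodes whose ranks strictly increase from left to right. A stack has length at most $d+1$, so there are polynomially many. They are the nodes of the program, and the one-letter stacks $0,1$ are its sinks. For a gate $g$, a constant $c$, an input $p$, and a possibly empty word $\tau$, the moves are

$$g\tau\ \to\ g^?g\tau,\qquad cg\tau\ \to\ g^c\tau,\qquad p\tau\ \to\ \begin{cases}1\tau&\text{if }p,\\0\tau&\text{if }\neg p.\end{cases}$$

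The first two moves are unconditional: they have test $\top$ and equal successors.

Order the stacks lexicographically, reading from the right and counting a proper extension as smaller. Every move leads to a smaller stack, and the sinks are the two least stacks. So this is a branching program.

From its equations we derive, for every stack $a\tau$,

$$w_{a\tau}\leftrightarrow[w_a\,?\,w_{1\tau}:w_{0\tau}].\tag{3}$$

We proceed by induction on the node $a$, for all $\tau$ at once. For a constant, (3) is trivial. For an input $p$, it follows from the third move, which also gives $w_p\leftrightarrow p$.

For a gate $g$, use the first move, then (3) for the stack $g^?g\tau$, then the second move. This gives

$$w_{g\tau}\leftrightarrow[w_{g^?}\,?\,w_{g^1\tau}:w_{g^0\tau}].\tag{4}$$

By (3) for $g^1\tau$ and $g^0\tau$, the right side is equivalent to

$$\big[\,[w_{g^?}\,?\,w_{g^1}:w_{g^0}]\ ?\ w_{1\tau}:w_{0\tau}\big].$$

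By (4) with $\tau$ empty, the inner bracket is equivalent to $w_g$. This proves (3).

Each instance of (3) or (4) takes a constant number of Frege lines. The instances of (4) with $\tau$ empty, together with $w_p\leftrightarrow p$, give the circuit equations under the substitution $y_g:=w_g$. ∎

### 3.4 From branching programs to permitted cuts

Fix the program just constructed. An *edge* $e=(v,c)$ has tail $v$ and head $v^c$. Its label $\ell_e$ is $p_v$ if $c=1$, and $\neg p_v$ if $c=0$. Let $\bar\ell_e$ be the label of the other edge out of $v$. An edge is *active* if its label is true.

For $2\le s\le N$, take variables $z=(z_e)$ indexed by the edges with tail at most $s$. We view $z$ as a set of edges. Let $\mathrm{In}_v(z)$ be the disjunction of the $z_e$ with head $v$. Let $P_s(z)$ be the conjunction of the clauses

$$\begin{aligned}
&\neg z_e\vee\ell_e&&\text{for all }e,\\
&\neg z_e\vee\bar\ell_e\vee\mathrm{In}_{\operatorname{tail}(e)}(z)&&\text{for }\operatorname{tail}(e)<s,\\
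&\mathrm{In}_0(z)\vee\mathrm{In}_1(z).
\end{aligned}$$

Empty disjunctions are false and are omitted from clauses. Thus $P_s(z)$ says that every edge of $z$ is active, that each one starts at $s$ or has a predecessor in $z$, and that some edge of $z$ enters a sink.

Take disjoint tuples of new variables $z^2,\dots,z^N$. Let $\Gamma_s$ be the list $P_2(z^2),\dots,P_s(z^s)$, with $\Gamma_1$ empty.

**Lemma 4.**

(a) $\exists z\,P_s(z)$ is in $\Sigma CNF(2)$, and its free variables are inputs.

(b) $\Gamma_{s-1}\longrightarrow\exists z\,P_s(z)$ has a short $G_0^*$ proof.

(c) $\Gamma_N$ implements the equations of the program.

*Proof.* (a) The literal $\neg z_e$ occurs in at most two clauses, with the opposite guards $\ell_e$ and $\bar\ell_e$. If $e$ enters a sink, the literal $z_e$ occurs only in the last clause. If $e$ enters another node $v$, it occurs in two clauses, with guards $p_v$ and $\neg p_v$.

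(b) Put $W_0=\bot$, $W_1=\top$, and $W_v=\mathrm{In}_1(z^v)$ for $v\ge2$. Define

$$B_e=\begin{cases}\ell_e&\text{if }\operatorname{tail}(e)=s,\\ [p_s\,?\,z_e^{s^1}:z_e^{s^0}]&\text{if }\operatorname{tail}(e)<s,\end{cases}$$

reading nonexistent variables as $\bot$. If the active edge out of $s$ goes to $v$, then $B$ consists of that edge together with $z^v$, which is empty when $v$ is a sink. The new edge either enters a sink or is a predecessor of the edges leaving $v$. So, by cases on $p_s$, we have short derivations from $\Gamma_{s-1}$ of

$$P_s(B)\qquad\text{and}\qquad\mathrm{In}_1(B)\leftrightarrow[p_s\,?\,W_{s^1}:W_{s^0}].\tag{5}$$

Apply (F2) and $\exists$-right to the first formula.

(c) We first derive $\mathrm{In}_1(z)\leftrightarrow\mathrm{In}_1(z')$ from $P_s(z)$ and $P_s(z')$. The union $U=z\cup z'$ also satisfies $P_s$. Say that $e$ *crosses* $j$ if $\operatorname{head}(e)<j\le\operatorname{tail}(e)$. We show, for $j=s,s-1,\dots,2$, that at most one edge of $U$ crosses $j$.

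For $j=s$, this holds because only one edge out of $s$ is active. Now assume it for $j+1$. An edge crossing $j$ either crosses $j+1$ or has tail $j$. If $U$ has no edge with tail $j$, we are done. Otherwise $U$ has an edge with head $j$. This is the only edge of $U$ crossing $j+1$, and it does not cross $j$. So all edges of $U$ crossing $j$ have tail $j$, and only one such edge is active.

For $j=2$ we find that at most one edge of $U$ enters a sink. Both $z$ and $z'$ contain such an edge, so the equivalence follows.

This is a short Frege derivation. Each induction statement is a conjunction of $O(N^2)$ formulas $\neg(U_e\wedge U_{e'})$, where $U_e$ is $z_e\vee z'_e$. Each step is a case distinction over tuples of edges of bounded length.

Apply the equivalence to $z^s$ and $B$. By (5), we derive $W_s\leftrightarrow[p_s\,?\,W_{s^1}:W_{s^0}]$ from $\Gamma_s$. So the substitution $w_s:=W_s$ works. ∎

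**Proof of (A).** Start with (2), and apply (S) with Lemmas 2, 3 and 4(c). This gives a short $G_0^*$ proof of $\Gamma_N\longrightarrow F$.

For $s=N,\dots,2$, apply $\exists$-left to the variables $z^s$ in $\Gamma_s\longrightarrow F$. They occur in neither $\Gamma_{s-1}$ nor $F$. Then cut $\exists z\,P_s(z)$ against Lemma 4(b), obtaining $\Gamma_{s-1}\longrightarrow F$. Each subproof is used once, so we end with a short tree-like proof of $F$.

Finally, rename the eigenvariables apart, and substitute $\bot$ for every other free variable that does not occur in $F$. The proof is now in free-variable normal form. By Lemma 4(a) and closure under substitution, it is a GL\* proof. ∎

## 4. Proof of (B)

We argue in VL.

Given a function $f$ on $[0,N)$, coded by a string, and a number $b$, the table of all $f^t(u)$ with $u<N$ and $t\le b$ exists. To obtain it, apply (rec) to the following map on triples. If $t<b$, send $(u,t,v)$ to $(u,t+1,f(v))$. If $t=b$, send it to $(u',0,u')$, where $u'=u+1\bmod N$. Every path of length $(N+1)(b+1)$ contains the whole table.

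All definitions, inductions and minimizations below are $\Sigma^B_0$, with such tables and the parsing and evaluation tables of (F3) as parameters.

### 4.1 A first-occurrence rule

**Lemma 5 (VL).** Suppose we are given a list of CNFs, in each of which no literal belongs to two clauses. Then there is a list of assignments, one for each CNF, such that every satisfiable CNF is satisfied by its assignment.

*Proof.* We describe the construction for one CNF $H$. It uses one iteration table followed by $\Sigma^B_0$ comprehension, so it can be done for the whole list at once by taking disjoint unions.

Regard clauses as sets, and let $N$ bound the codes of the literals. For a literal $l$ occurring in $H$, define the following.

* $C(l)$ is its clause.
* $\sigma(l)$ is the next literal of $C(l)$ in cyclic order.
* $l^*$ is the complement $\bar l$ if that occurs in $H$, and is $l$ otherwise.
* $\rho(l)=\sigma(l^*)$.

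The map $\rho$ is a permutation, and $l^*$ lies in the same clause as $\rho(l)$. By the pigeonhole principle, each literal returns to itself within $N$ steps. Let $d(l)$ be the least $d\ge1$ with $\rho^d(l)\in C(l)$. Say that $l$ *bounces* if $\rho^{d(l)-1}(l)=\bar l$. If we picture clauses as vertices and variables as edges, this means that the walk first comes back along the edge by which it left.

For each non-bouncing $l$, form the block $l,\rho(l),\dots,\rho^{N-1}(l)$. Concatenate the blocks in order of $l$, indexing positions by pairs $(l,i)$. Define an assignment $T$ by this rule:

> For each variable, find the first entry $m$ of the sequence that is a literal of that variable, and make $m^*$ true. If there is no such entry, make the variable false.

**Claim 1.** $T$ satisfies every clause $C$ that contains an entry of the sequence.

Say that an entry $m$ *touches* $C$ if its variable occurs in $C$. Equivalently, $m\in C$ or $m^*\in C$. Let $m$ be the first entry touching $C$. It is the first entry for its variable, so we are done if $m^*\in C$.

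Otherwise $m\in C$ and $d=d(m)\ge2$. The entry $m$ begins a block, since a predecessor in its block would touch $C$. Hence $m$ does not bounce.

The next entry touching $C$ is $m'=\rho^{d-1}(m)$, and $(m')^*\in C$. We have $m'\ne m$ because $m'\notin C$, and $m'\ne\bar m$ because $m$ does not bounce. So $m'$ is the first entry for its variable, and $T$ makes $(m')^*$ true.

**Claim 2.** If some assignment $S$ satisfies $H$, then every orbit of $\rho$ contains a non-bouncing literal.

Suppose that all literals of an orbit $O$ bounce. For $l\in O$ we then have

$$\rho^{d(l)}(l)=\rho(\bar l)=\sigma(l).\tag{6}$$

Thus successive visits of the walk to a clause run through its literals in cyclic order. In particular, $O$ contains a whole clause, and hence a literal true under $S$.

Choose $l\in O$ true under $S$ with $d=d(l)$ least. The segment $\rho(l),\dots,\rho^{d-1}(l)$ begins with $\sigma(\bar l)$ and ends with $\bar l$. By (6), it contains every literal of $C(\bar l)$. One of these, say $m=\rho^i(l)$, is true under $S$. Since $\bar l$ is false, $i<d-1$. But then $d(m)\le d-1-i<d$, a contradiction. This proves Claim 2.

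If $H$ is satisfiable, it has no empty clause, and by Claim 2 all its literals appear in the sequence. By Claim 1, $T$ satisfies $H$. ∎

### 4.2 Soundness

Let $\pi$ be a GL\* proof of a prenex $\Sigma^q_1$ formula $F$, and let $A$ be an assignment to the parameters. Suppose, for a contradiction, that $F$ has no witness under $A$.

**Roots.** Each formula occurrence in $\pi$ has a unique chain of descendants, ending in a cut formula or in $F$. Call that end its *root*. Roots are found by iterating the immediate-descendant map.

All roots are prenex existential, possibly with an empty prefix. Hence $\pi$ has no $\forall$ inferences, and no propositional inference acts on a quantified formula. So the chain from a quantified occurrence stays on one side of the sequents, and the formula changes only at $\exists$ inferences. In particular, the root of a quantified occurrence in an antecedent is a cut formula.

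**The assignment.** Let $K$ be a cut on a quantified formula. Its free variables are parameters, so $A$ evaluates its guards. Delete the clauses with a true guard, and delete the guards from the other clauses. The resulting CNF $H_K$ is equivalent under $A$ to the matrix of the cut formula. By the definition of $\Sigma CNF(2)$, no literal belongs to two of its clauses. Lemma 5 supplies assignments $T_K$ for all these cuts at once.

Extend $A$ to an assignment $A'$ as follows. If an $\exists$-left inference introduces $\exists z$ and has its root at $K$, give its eigenvariable the value $T_K(z)$. Free-variable normal form makes this well defined.

**Marks.** Mark formula occurrences by the following rules.

* A quantifier-free occurrence is marked if and only if it is true under $A'$.
* A quantified occurrence with its root at a cut $K$ is marked if and only if $T_K$ satisfies $H_K$.
* A quantified occurrence whose root is the final formula is unmarked.

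We show by $\Sigma^B_0$ induction along $\pi$ that *every sequent has an unmarked occurrence on the left or a marked occurrence on the right*.

Side formulas keep their marks, and so do exchanged and contracted formulas. Weakening preserves the assertion. Initial sequents and propositional inferences are handled by the truth tables. The two occurrences of a cut formula have the same mark, which handles cuts. In an $\exists$ inference with a quantified auxiliary formula, the auxiliary and principal formulas have the same root, and hence the same mark.

There remain the $\exists$ inferences whose auxiliary formula $G$ is quantifier-free. Let the root be $\exists\vec z\,\varphi(\vec z)$. By induction along the chain of descendants, $G$ is $\varphi(\vec B)$, where $\vec B$ are the instantiating formulas or eigenvariables used on that chain.

* **$\exists$-left.** The root is at a cut $K$, and $\vec B$ are eigenvariables to which $A'$ gives the values $T_K(\vec z)$. If the principal formula is marked, then $T_K$ satisfies $H_K$, so $G$ is marked.
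* **$\exists$-right.** If $G$ is marked, then the values of $\vec B$ under $A'$ witness the root under $A$. By assumption, the root is then not the final formula. So it lies at a cut $K$ with $H_K$ satisfiable. By Lemma 5, $T_K$ satisfies $H_K$, so the principal formula is marked.

In both cases the assertion passes from the premise to the conclusion.

It therefore holds for the last sequent, $\longrightarrow F$. But this occurrence of $F$ is unmarked, whether or not $F$ has quantifiers. This contradiction proves (B). ∎
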